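\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\findemo}{\hfill$\Box$\par\vspace{1.5ex}}
\newcommand{\demo}{\noindent\textit{Proof. }}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{NEARLY MAXIMAL REAL PLANE CURVES WITH ASYMPTOTICALLY MAXIMAL NUMBER OF EVEN OVALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brugall\'e proved that a nonsingular real plane curve of degree $2k$ can have $(\frac74-o(1))k^2$ even ovals, which is the most that the Harnack and Petrovsky inequalities allow. We show that this can be achieved by curves whose number of ovals falls short of the Harnack bound by an amount tending to infinity as slowly as one wishes. For each fixed even $r$, we construct curves which miss the Harnack bound by at most $r$ and have at least $(\frac74-\frac{3}{4(r+3)})k^2-O(k)$ even ovals. We also give an estimate which is uniform in $r$, and the analogous results for odd ovals.
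\end{abstract}

\section{Introduction}
The real part of a nonsingular real algebraic curve of degree $2k$ in $\R P^2$ consists of \textit{ovals}, that is, of circles which bound discs. An oval is \textit{even} or \textit{odd} according to the parity of the number of ovals surrounding it. We write $p$ and $n$ for the numbers of even and odd ovals, and we put
$$M=2k^2-3k+2,\qquad R=\frac{3k(k-1)}{2}.$$
Harnack's inequality states that $p+n\le M$. A curve with $M-r$ ovals is called an \textit{$(M-r)$-curve}, and we call $r$ its \textit{defect}. The curves of defect $0$ are the \textit{maximal} ones. Petrovsky \cite{Pet} proved that $-R\le p-n\le R+1$, and the two results together give
\begin{equation}\label{upper}
p\le\frac{7k^2}{4}-\frac{9k}{4}+\frac32,\qquad n\le\frac{7k^2}{4}-\frac{9k}{4}+1.
\end{equation}

\noindent Ragsdale \cite{Rag} had conjectured the stronger bound $p\le R+1$, which is attained by Harnack's maximal curves. Itenberg \cite{It1} disproved it with curves having $\frac{13}{8}k^2+O(k)$ even ovals. The coefficient was raised to $\frac53$ by Haas \cite{Ha1} and to $\frac{27}{16}$ by Itenberg \cite{It2}. Finally Brugall\'e \cite{Bru} obtained $p=\frac74k^2+O(k^{3/2})$, and showed that both bounds (\ref{upper}) are asymptotically sharp. Renaudineau \cite{Ren} gave a tropical construction of the curves on which this proof rests.

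\noindent How far from maximal must a curve with so many even ovals be? In the constructions above, the gain over Ragsdale's bound is accumulated from many blocks, and each block is paid for by a loss in the total number of ovals. The estimate of \cite{Bru} only ensures a defect $O(k^{3/2})$. Le Texier \cite{LT}, who keeps track of the defect, constructs counterexamples of defect $2$ in each even degree at least $10$, and reaches $\frac53k^2+O(k)$ even ovals with defect about $k$. In the other direction, the maximal curves given by combinatorial patchworking satisfy $p\le R+1$. This is due to Haas \cite{Ha2} for primitive triangulations, and follows from Demory \cite{Dem} in general. We know of no published family of bounded defect whose excess over Ragsdale's bound is quadratic.

The main result of this article is that an arbitrarily slowly growing defect is enough to reach the coefficient $\frac74$.

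\begin{thm}\label{main}
Let $(r_k)$ be any sequence of non-negative integers tending to infinity. There are nonsingular real algebraic curves $C_{2k}$ in $\R P^2$, of degree $2k$ and of defect at most $r_k$, such that
$$\lim_{k\to\infty}\frac{p}{k^2}=\frac74.$$
The same statement holds with $n$ in place of $p$.
\end{thm}
\demo This follows from (\ref{upper}) and from the estimate (\ref{uniform}) of the next theorem.\findemo

Let $p_r(k)$ and $n_r(k)$ be the largest values of $p$ and $n$ among the curves of degree $2k$ and of defect at most $r$.

\begin{thm}\label{quant}
For all integers $k\ge1$ and $r\ge1$, one has
\begin{equation}\label{uniform}
p_r(k)\ge\frac{7k^2}{4}-\frac{7k^2}{2r}-7k.
\end{equation}
If $r$ is even, one also has
\begin{equation}\label{fixed}
p_r(k)\ge\left(\frac74-\frac{3}{4(r+3)}\right)k^2-\frac{5r+6}{4}\,k.
\end{equation}
Both inequalities remain true when $p_r(k)$ is replaced by $n_{r+2}(k+1)$.
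\end{thm}

For instance, defect $2$ allows $\frac85k^2-O(k)$ even ovals, and defect $10$ allows the coefficient $\frac{22}{13}>\frac{27}{16}$. We do not know whether the coefficient $\frac74$ itself can be reached with a bounded defect, and in particular by maximal curves. Our method does not decide this question.

\noindent Our block is a trapezoid, which is one half of the hexagon of \cite{Bru}, and it carries essentially Brugall\'e's curve. Like a multilucarne of Haas \cite{Ha1}, it costs two ovals whatever its length, and gains a number of even ovals proportional to this length. Inside the Newton triangle of degree $2k$, the length is $O(k)$. The point of the construction is to make room for blocks of length of order $k^2$. To do so, we perturb a multiple $G^N$ of a maximal curve $G$ of large degree, and we place the blocks along the branch of $G$ at infinity. This can be done without losing any further oval. Perturbations along a fixed curve go back to Hilbert \cite{Hil} and Wiman \cite{Wim}. Contacts whose order is quadratic in the degree are a standard source of deep singularities, as in the curve $(y-x^m)^2=y^{2m}$ (see \cite{GLS}).

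Section \ref{charts} collects the facts about patchworking that we need. Theorem \ref{quant} is deduced in section \ref{construct} from two propositions. The first one provides the block and is proved in section \ref{trapezoid}. The second one describes the perturbation of $G^N$ and is proved in section \ref{multiple}. Section \ref{surfaces} translates the result to double planes.

\section{Harnack charts}\label{charts}
All polygons are convex and have integer vertices. A real polynomial $f(x,y)$ with Newton polygon $\Pi$ is \textit{nondegenerate} if $f$ and its truncations to the sides of $\Pi$ define nonsingular curves in $(\mathbb C^*)^2$. When we construct a polynomial, we check nonsingularity only at real points. A small perturbation of the coefficients then removes the imaginary singularities, and preserves all the properties that we use.

Take four copies $\Pi^s$ of $\Pi$, indexed by $s\in\{+,-\}^2$, and identify the interior of $\Pi^s$ with the open quadrant of signs $s$ by the moment map. The \textit{chart} of $f$ is the closure of $\{f=0\}$ in these four copies, together with the sign of $f$ on its complement. It consists of ovals and of arcs, and is considered up to isotopy. An oval of a chart or of a curve is \textit{positive} or \textit{negative} according to the sign of the equation just inside it.

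We use Viro's theorem \cite{V1,V2} in the following form. Let $\Pi$ be subdivided into polygons, called cells, which are the domains of linearity of a convex function $\nu$. Let $c_{ij}$ be real numbers such that, for each cell, the sum of the $c_{ij}x^iy^j$ over this cell is nondegenerate and has the cell as Newton polygon. Then for small $\tau>0$ the polynomial $\sum c_{ij}\tau^{\nu(i,j)}x^iy^j$ is nondegenerate, and its chart is obtained by gluing the charts of the cells.

A lattice point is \textit{even} if both its coordinates are even. The \textit{Harnack sign} of a lattice point is $+$ if it is even, and $-$ otherwise. For $w=(i,j)$, put $s(w)=((-1)^j,(-1)^i)$.

\begin{defi}
The Harnack chart of $\Pi$ consists of one curve $\gamma_w\subset\Pi^{s(w)}$ for each lattice point $w$ of $\Pi$. The curves $\gamma_w$ are disjoint, and $\gamma_w$ separates $w$ from the other lattice points. It is an oval if $w$ is interior, and an arc if $w\in\partial\Pi$. The side of $\gamma_w$ containing $w$ carries the Harnack sign of $w$.
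\end{defi}

A trinomial with Harnack signs on a triangle of area $\frac12$ has the Harnack chart, and the Harnack charts of the cells of a subdivision glue to the Harnack chart of their union. So this chart is realized for any polygon (see \cite{IV}).

\noindent For the triangle $T_{2k}$ with vertices $(0,0)$, $(2k,0)$, $(0,2k)$, we obtain the \textit{Harnack curve} of degree $2k$. Its arcs join into one oval, so it has $M$ ovals, and $R+1$ of them are negative. Its equation is positive on the non-orientable component of the complement of the curve. For any curve with this last property, the even ovals are exactly the negative ones.

A side of the Newton polygon of $f$ is a \textit{Harnack side} if the coefficients of $f$ along it are non-zero and have the Harnack signs, and if the truncation to this side, seen as a polynomial in one variable, has only real and simple roots. On such a side, the chart of $f$ has the same endpoints as the Harnack chart.

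\begin{defi}
A nondegenerate polynomial is of type $(r,e)$ if all its sides are Harnack sides, and if its chart has the same arcs as the Harnack chart, $r$ ovals fewer in total, and $e$ more negative ovals.
\end{defi}

An affine automorphism of $\mathbb Z^2$ which preserves the set of even points acts on polynomials by a monomial change of variables, followed by multiplication by the square of a monomial. All the notions above are invariant under such maps.

We say that $\sum b_jY^j$ is \textit{$\theta$-separated} if its coefficients are non-zero and satisfy $|b_{j-1}b_{j+1}|<\theta b_j^2$. For a given degree and small $\theta$, the roots of such a polynomial are real and simple, and the $j$-th one in order of increasing modulus is $-(1+O(\theta))\,b_{j-1}/b_j$.

\begin{lemma}\label{filling}
Let $\Pi_1,\ldots,\Pi_t$ be polygons contained in $\Pi$, any two of which are separated by a line meeting none of the $\Pi_l$. Let $f_l$ be a nondegenerate polynomial with Newton polygon $\Pi_l$, all of whose sides not contained in $\partial\Pi$ are Harnack sides. Then there is a nondegenerate polynomial $f$ with Newton polygon $\Pi$, whose chart is that of $f_l$ over $\Pi_l$ and is the Harnack chart elsewhere. Moreover,
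\begin{itemize}
\item if all the sides of all the $f_l$ are Harnack sides, then so are the sides of $f$,
\item given $\theta>0$, the truncations of $f$ to the sides which meet no $\Pi_l$ can be taken $\theta$-separated.
\end{itemize}
\end{lemma}
\demo Let $\nu_0$ be the sum of the absolute values of affine equations of the separating lines. Lift the lattice points of $\bigcup\Pi_l$ to the height $\nu_0$, and the other lattice points of $\Pi$ to the height $\nu_0+1$. The affine function which agrees with $\nu_0$ on $\Pi_l$ lies strictly below all the lifted points which are not over $\Pi_l$. Hence each $\Pi_l$ is a cell of the subdivision defined by the lower convex hull.

Now take the lattice points outside $\bigcup\Pi_l$ one after another, and move each of them slightly below the current lower hull. This refines the subdivision, makes these points vertices, and does not affect the cells $\Pi_l$. Give these points the coefficients $\pm1$, with the Harnack signs.

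Consider a cell other than the $\Pi_l$. Any of its lattice points which is not a vertex lies on a side shared with some $\Pi_l$. So the cell has no interior lattice point, and all its sides are Harnack sides. Since the $\Pi_l$ are disjoint, it has no two adjacent sides of lattice length greater than $1$. A polygon without interior lattice points is either twice a triangle of area $\frac12$, which is thus excluded, or lies between two consecutive lattice lines.

In suitable monomial coordinates, the polynomial of the cell is therefore $P(x)+yQ(x)$. The Harnack signs are constant along one of the two lines and alternate along the other. So the non-zero roots of $P$ and those of $Q$ have opposite signs, and the polynomial is nondegenerate. The polynomials with Harnack sides on this cell thus form a connected family of nondegenerate polynomials. This family contains the patchworks of trinomials with Harnack signs, so all its members have the Harnack chart.

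Viro's theorem now gives $f$ and the first additional property. Along a side which meets no $\Pi_l$, every lattice point is a vertex of the subdivision. Hence the ratios $|b_{j-1}b_{j+1}|/b_j^2$ along this side tend to $0$ with $\tau$.\findemo

\section{Construction of nearly maximal curves with many even ovals}\label{construct}
We start with the two propositions whose proofs are postponed. Let $H_h$ be the trapezoid with vertices $(1,0)$, $(2h+1,2)$, $(2h+1,4)$ and $(1,6)$. Its Harnack chart has $2h$ positive and $6h-5$ negative ovals.

\begin{prop}\label{block}
For any even $h\ge2$, there is a nondegenerate polynomial with Newton polygon $H_h$ and with Harnack sides, whose chart has $h-1$ positive and $7h-5$ negative ovals. Its arcs are those of the Harnack chart, except that $\gamma_{(1,0)}$ and $\gamma_{(1,6)}$ are replaced by two arcs, each joining an endpoint of $\gamma_{(1,0)}$ to an endpoint of $\gamma_{(1,6)}$.
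\end{prop}

Fix an even integer $N\ge4$. For even integers $\rho\ge2$ and $m\ge2$, consider the triangles
$$\begin{aligned}
\Delta_\rho&=\mathrm{Conv}\{(0,0),\,((N-1)\rho,0),\,(0,N-1)\},\\
\Theta&=\mathrm{Conv}\{(0,0),\,(m,0),\,(0,m-1)\}.
\end{aligned}$$
The row of height $j$ of $\Delta_\rho$ has length $\ell_j=(N-1-j)\rho$.

Gluing the Harnack chart of $N\Theta$ along the coordinate axes gives a curve $\mathcal H\subset\R^2$. The arcs $\gamma_w$ with $w$ on the axes join into one unbounded component, so the ovals of $\mathcal H$ are the $\gamma_w$ with $w$ interior. There are $N$ \textit{left ends}, in the quadrant $(-,+)$, and $N$ \textit{right ends}, in the quadrant $(+,+)$. If we number each group consecutively, the unbounded components join them as follows:
\begin{equation}\label{pairing}
\begin{array}{ll}
\textrm{left ends:}&(1,2),\,(3,4),\ldots,(N-1,N),\\
\textrm{right ends:}&(2,3),\,(4,5),\ldots,(N-2,N-1),\,(N,1).
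\end{array}
\end{equation}
Reversing the numbering does not change these pairs.

\begin{prop}\label{transfer}
Let $\rho=m(m-1)$. There is $\theta>0$ with the following property. Let $f$ be a polynomial of type $(r,e)$ with Newton polygon $\Delta_\rho$, whose truncation to the vertical side is $\theta$-separated. Then there is a nondegenerate polynomial $F$ with Newton polygon $N\Theta$ such that
\begin{itemize}
\item the hypotenuse of $N\Theta$ is a Harnack side,
\item the ends of the curve $\{F=0\}\subset\R^2$ are joined as in (\ref{pairing}),
\item this curve has $r$ ovals fewer than $\mathcal H$, and $e$ more negative ovals.
\end{itemize}
\end{prop}

From now on in this section, $t\ge1$ and $N=4t+6$. We first place $t$ trapezoids in $\Delta_\rho$, pointing alternately to the right and to the left.

\begin{lemma}\label{zigzag}
For any even $\rho\ge2$ and any $\theta>0$, there is a polynomial with Newton polygon $\Delta_\rho$, whose truncation to the vertical side is $\theta$-separated, and which is of type $(2t,e)$ with
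$$e\ge\frac{\rho\,t(2t+3)}{2}-4t.$$
\end{lemma}
\demo The involution $\iota(i,j)=(\ell_j-i,j)$ preserves $\Delta_\rho$ and the set of even points. For $0\le l<t$, let $h_l$ be the largest even integer with $2h_l\le\ell_{4l+4}-4$. Since $\ell_{4l+4}\ge5\rho\ge10$, we have $h_l\ge2$. Put
$$K_l=\iota^l\big(H_{h_l}+(0,4l)\big).$$
These trapezoids lie in the interior of $\Delta_\rho$, except for the vertex $(1,0)$ of $K_0$.

Let us find a line separating $K_0,\ldots,K_l$ from $K_{l+1},\ldots,K_{t-1}$, for $l<t-1$. After applying $\iota^l$ to the whole figure, we may suppose that $K_l$ is a translate of $H_{h_l}$. Put $\ell=\ell_{4l+4}\ge9\rho$, and take the line through $(\ell-2,4l+4)$ and $(2,4l+6)$.

\noindent At height $4l+2$ its abscissa is $2\ell-6>\ell_{4l+2}$, and at height $4l+8$ it is $6-\ell<0$. So the points of $\Delta_\rho$ of height at most $4l+2$ lie strictly on its left, and those of height at least $4l+8$ lie strictly on its right. Only four vertices of the trapezoids remain to be checked. At heights $4l+4$ and $4l+6$, the vertices of $K_l$ have abscissae $2h_l+1\le\ell-3$ and $1$, so they lie on the left. Those of $K_{l+1}$ have abscissae $\ell-1$ and $\ell_{4l+6}-2h_{l+1}-1\ge2\rho+3$, so they lie on the right.

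We can thus apply Lemma \ref{filling} to the $K_l$, with the polynomials of Proposition \ref{block}. Compare the result with the Harnack chart. Inside $K_l$, there are $h_l+1$ fewer positive ovals and $h_l$ more negative ovals. In addition, the two negative discs around the top and bottom vertices of $K_l$ are joined by a band. For $l>0$, this merges two negative ovals into one negative oval. For $l=0$, it merges a negative oval with the arc $\gamma_{(1,0)}$ of $\Delta_\rho$, whose endpoints do not change.

Each trapezoid therefore lowers the number of ovals by $2$, and raises the number of negative ovals by $h_l-1\ge\frac12\ell_{4l+4}-4$. It remains to note that
$$\sum_{l=0}^{t-1}\ell_{4l+4}=\rho\,\big(5+9+\cdots+(4t+1)\big)=\rho\,t(2t+3).$$
\findemo

\begin{prop}\label{curves}
Let $m\ge2$ be even, let $t\ge1$, and suppose that $(2t+3)m\le k$. Then in degree $2k$ there exist
\begin{itemize}
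\item[(a)] an $(M-2t)$-curve with $p\ge R+1+\frac12m(m-1)\,t(2t+3)-4t$,
\item[(b)] an $(M-4t)$-curve with $p\ge R+1+\frac12m^2\,t(2t+3)-8t$.
\end{itemize}
\end{prop}
\demo We have $Nm\le2k$, so $\Pi_1=N\Theta$ is contained in $T_{2k}$. Lemma \ref{zigzag} with $\rho=m(m-1)$ and Proposition \ref{transfer} give a polynomial with Newton polygon $\Pi_1$.

Let $\Pi_2\subset T_{2k}$ be the image of $\Delta_m$ under $(i,j)\mapsto(i,2k-i-j)$. This map preserves the set of even points, so Lemma \ref{zigzag} with $\rho=m$ gives a polynomial with Newton polygon $\Pi_2$. The linear form $(m-1)i+mj$ is at most $Nm(m-1)$ on $\Pi_1$. On $\Pi_2$ it is at least $m(2k-N+1)>Nm(m-1)$. Hence a line separates the two triangles.

Apply Lemma \ref{filling} in $T_{2k}$, to $\Pi_1$ alone for (a), and to $\Pi_1$ and $\Pi_2$ for (b). The resulting curve differs from the Harnack curve only inside some discs, namely the union of the four copies of $\Pi_1$ and, in case (b), each copy of $\Pi_2$. In each disc, the arcs and the signs along the boundary are unchanged. Only the ovals contained in the disc are modified.

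Consequently, the equation is still positive on the non-orientable component of the complement, and the even ovals are the negative ones. Each triangle used lowers the number of ovals by $2t$, and raises the number of negative ovals by the number $e$ of Lemma \ref{zigzag}. This gives (a), and also (b), since $m(m-1)+m=m^2$.\findemo

\begin{lemma}\label{flip}
Let $C$ be the Harnack curve of degree $2k$, or one of the curves just constructed. If $C$ has defect $r$ and $p$ even ovals, then there is a curve of degree $2k+2$ and of defect at most $r+2$ with at least $p-1$ odd ovals.
\end{lemma}
\demo Put $d=2k$. Let $\Phi(x,y,z)$ be the homogeneous equation of $C$, and let $L=\{z=0\}$. We work in the affine chart $x+y=1$. The curve $C$ meets $L$ in $d$ points with $0<x<1$. Consecutive points are joined by the arcs around the lattice points $(d-j,j)$, $0<j<d$. In particular, only one oval meets $L$. With segments of $L$, these arcs bound $d-1$ lenses. Along the inner side of the boundary of the $j$-th lens, both $z$ and $\Phi$ have the sign $(-1)^j$, so $z\Phi>0$ there.

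Choose a lens with $j$ odd, and $d$ distinct points of abscissae $x_1,\ldots,x_d$ inside its segment. Put
$$\Phi_1=z\Phi-\varepsilon_1(x+y)\prod_{i=1}^d\big(x-x_i(x+y)\big),\qquad
\Phi_2=z\Phi_1-\varepsilon_2(x^2+y^2)^{k+1},$$
with $0<\varepsilon_2\ll\varepsilon_1\ll1$.

The term subtracted from $z\Phi$ is positive at the points of $C\cap L$. So the $d-1$ lenses become $d-1$ ovals of $\Phi_1$. The chosen one crosses $L$ at the points $x_i$ and forms with $L$ a chain of $d-1$ thin lenses, in which $z\Phi_1>0$. These in turn become ovals of $\Phi_2$.

Hence $\Phi_2$ has $M-r-1$ ovals close to those of $C$ which miss $L$. It also has $(d-2)+(d-1)$ ovals coming from lenses, and at least one further oval. The number of ovals has grown by at least $2d-3$, while the Harnack bound has grown by $2d-1$.

Finally, $\Phi_2<0$ on $L$, so the negative ovals of $\Phi_2$ are odd. Since $\Phi_2$ is close to $z^2\Phi$, there are at least $p-1$ of them.\findemo

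\noindent\textit{Proof of Theorem \ref{quant}. }For (\ref{uniform}), let $m$ be the smallest even integer with $m\ge2k/r$. Suppose first that $k\ge5m$, and let $t\ge1$ be the largest integer with $(2t+3)m\le k$. Then
$$4t\le\frac{2k}{m}\le r,\qquad 8t\le2k,\qquad 2tm>k-5m,\qquad(2t+3)m>k-2m.$$
The curve of Proposition \ref{curves}(b) thus has defect at most $r$, and
$$p-1\ge R+\frac{(k-5m)(k-2m)}{4}-2k\ge R+\frac{k^2-7km}{4}-2k.$$
If $k<5m$, the last expression is smaller than $R$, and we take the Harnack curve instead. Since $m<2k/r+2$, in both cases $p-1$ is at least the right-hand side of (\ref{uniform}).

For (\ref{fixed}), put $t=r/2$ and $\kappa=k/(r+3)$. Suppose that $\kappa\ge5$, and let $m$ be the largest even integer with $m\le\kappa$. Then $m(m-1)\ge\kappa^2-5\kappa+6$, and Proposition \ref{curves}(a) gives a curve of defect $r$ with
$$p-1\ge R+\frac{r(r+3)}{4}(\kappa^2-5\kappa)=\left(\frac74-\frac{3}{4(r+3)}\right)k^2-\frac{5r+6}{4}\,k.$$
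If $\kappa<5$, the Harnack curve satisfies the same inequality.

As we have bounded $p-1$ in all cases, the assertions on odd ovals follow from Lemma \ref{flip}.\findemo

\section{Construction of the curve in a trapezoid}\label{trapezoid}
In this section we prove Proposition \ref{block}. The reducible curve used below is essentially the one of \cite[Section 5]{Bru}. Its existence rests on the next lemma, a version of which is obtained in \cite{Bru} from real rational graphs (see also \cite{Ren}). We give an elementary proof.

\begin{lemma}\label{polys}
For any $h\ge1$, there are real polynomials $u$, $v$, $c$ of degree $h$, with positive leading coefficients and with $u$ monic, such that
\begin{itemize}
\item $u$ has $h$ distinct positive roots,
\item $c$ has $h$ distinct negative roots, and $W=c+uv$ has $2h$ distinct negative roots.
\end{itemize}
\end{lemma}
\demo Put $c=\sum_{i=0}^hq^{i^2}x^i$ and $v=\sum_{i=h+1}^{2h}q^{i^2}x^{i-h}$, with $q>0$ small. Then $c$ and $c+x^hv$ have positive coefficients and are $q$-separated, so their roots are simple and negative. This remains true when $x^h$ is replaced by $u=\prod_{i=1}^h(x-i\sigma)$, with $\sigma>0$ small enough.\findemo

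\noindent\textit{Proof of Proposition \ref{block}. }Let $h$ be even. Then $u>0$ for $x\le0$, and $c,W>0$ for $x\ge0$. For small $\tau>0$, put
$$A=Z+u(x),\qquad B=Z^2+\big(u(x)-\tau v(x)\big)Z+\tau c(x).$$
We have
\begin{equation}\label{values}
B(x,0)=\tau c(x),\qquad B(x,-u(x))=\tau W(x).
\end{equation}
The discriminant $(u-\tau v)^2-4\tau c$ of $B$ has a simple root on each side of each root of $u$, at a distance of order $\sqrt\tau$. These are all its roots. So $\{B=0\}$ is nonsingular. It has no real point over $h$ short open intervals around the roots of $u$, which we call gaps, and it has two real points over any $x$ outside their closures.

For $x\ge0$, the real roots of $B$ lie strictly between $0$ and $-u$. Indeed, at an endpoint of a gap the double root is $-\frac u2(1+o(1))$, and by (\ref{values}) a root never takes the value $0$ or $-u$. Thus in the half-plane $x\ge0$, the curve $\{B=0\}$ consists of $h-1$ ovals and two arcs, all lying between $\{Z=0\}$ and $\{A=0\}$.

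For $x\le0$, the roots of $B$ are $Z_1=-u\,(1+O(\tau))$ and $Z_0=\tau c/Z_1$. The graph of $Z_0$ crosses $\{Z=0\}$ transversally at the $h$ roots of $c$. By (\ref{values}), the graph of $Z_1$ crosses $\{A=0\}$ transversally at the $2h$ roots of $W$.

At $x=0$ and near $x=\pm\infty$, the three roots of $AB$ satisfy $-u<Z_1<Z_0<0$. As $x\to\pm\infty$, the root $Z_0$ has a negative limit, and the ratios of the other two roots to $x^h$ have distinct negative limits.

Now substitute $Z=\zeta(y+y^{-1})$, with $0<\zeta\ll\tau$, and put $\psi=y^3AB$. The Newton polygon of $\psi$ is $H_h-(1,0)$. On real points, the substitution is a double covering of $\{|Z|\ge2\zeta\}$, folded along the lines $Z=\pm2\zeta$, and $y$ has the sign of $Z$. A piece of $\{AB=0\}$ which avoids $\{Z=0\}$ is duplicated. An arc between two consecutive crossings with $\{Z=0\}$ becomes an oval.

At $x=0$ and near $x=\pm\infty$, the polynomial $\psi$ has six simple negative roots $y$, which we number by increasing modulus. The roots $1,6$ come from $A$, the roots $2,5$ from $Z_1$, and the roots $3,4$ from $Z_0$. We obtain the following description, in which each listed arc occurs twice, once at $x=0$ and once at infinity.
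\begin{itemize}
\item For $x>0$, the factor $A$ gives $h-1$ ovals, with $\psi<0$ just inside, and the arcs $(1,6)$. The factor $B$ gives $2(h-1)$ ovals, with $\psi>0$ inside, and the arcs $(2,3)$ and $(4,5)$.
\item For $x<0$, the root $Z_0$ gives $h-1$ ovals, with $\psi<0$ inside, and the arcs $(3,4)$. The roots $-u$ and $Z_1$ give two pairs of branches. The branches of each pair cross $2h$ times, and $\psi<0$ between them.
\end{itemize}
Adding a small constant $\varepsilon>0$ to $\psi$ turns these two pairs into $2(2h-1)$ ovals, with $\psi+\varepsilon<0$ inside, and into the arcs $(1,2)$ and $(5,6)$.

We claim that $-x(\psi+\varepsilon)$ is the required polynomial. Its positive ovals are the $h-1$ ovals coming from $A$ in $x>0$. The other $2(h-1)+(h-1)+2(2h-1)=7h-5$ ovals are negative.

\noindent The truncations of $\psi$ to the sides have only simple negative roots, in the variables $y$ and $yx^{\pm h}$, and the constant term of $\psi$ is $\zeta^3>0$. So all the coefficients of $-x(\psi+\varepsilon)$ on $\partial H_h$ are negative. The lattice points of $\partial H_h$ have the odd abscissae $1$, $h+1$ and $2h+1$, so all sides are Harnack sides.

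\noindent Finally, each arc $(j,j+1)$ lies in the quadrant $((-1)^j,-)$, and is the arc $\gamma_w$ of a boundary point $w$ of height $j$. The two arcs $(1,6)$ replace $\gamma_{(1,0)}$ and $\gamma_{(1,6)}$ as stated.\findemo

\section{Perturbation of a multiple curve}\label{multiple}
In this section we prove Proposition \ref{transfer}. Recall that $m$ and $N$ are even and that $\rho=m(m-1)$. Give $x$ the weight $m-1$ and $y$ the weight $m$. The lattice points of $N\Theta$ correspond to the monomials of weight at most $N\rho$.

Let $G$ be a polynomial realizing the Harnack chart of $\Theta$. After rescaling the variables, its part of highest weight is $x^m-y^{m-1}$. The curve $\R G=\{G=0\}\subset\R^2$ has $g=\frac{(m-1)(m-2)}{2}$ ovals and one unbounded component $\mathcal O$. Starting from its left end, in the quadrant $(-,+)$, this component crosses $\{x=0\}$ transversally $m-1$ times. It then crosses $\{y=0\}$ transversally $m$ times, and reaches its right end, in the quadrant $(+,+)$.

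\noindent The function $\xi=y/x$ is a coordinate on both ends. It tends to $-\infty$ on the left and to $+\infty$ on the right. On the ends, a monomial of weight $i$ equals $\xi^i$ times a convergent series in $1/\xi$ with constant term $1$.

For a small $\sigma>0$, put
$$\Lambda_j=\prod_{l=1}^{m-1}(y-l\sigma)\quad\textrm{for $j$ even},\qquad
\Lambda_j=\prod_{l=1}^{m}(x-l\sigma)\quad\textrm{for $j$ odd}.$$
Both polynomials have weight $\rho$ and are equivalent to $\xi^\rho>0$ on the ends of $\mathcal O$. A horizontal line meets $\R G$ in at most $m$ points, and a vertical line in at most $m-1$ points. Hence each $\Lambda_j$ has exactly $\rho$ zeros on $\R G$. These zeros are simple and lie on $\mathcal O$, and all the zeros of $\Lambda_1$ precede all those of $\Lambda_0$.

For each $i\ge1$, choose a monomial $\mu_i$ of weight $\rho+i$, with non-negative exponents. This is possible because $m$ and $m-1$ are coprime.

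Write $f=\sum c_{ij}X^iY^j$ and $c_j=c_{0j}$. The sign of $c_j$ is $(-1)^j$. Choose $c_N>0$ so small that $\sum_{j=0}^Nc_jY^j$ is still $\theta$-separated. Define
$$a_j=c_j\Lambda_j+\sum_{i\ge1}c_{ij}\,\delta^i\mu_i\quad(0\le j<N),\qquad a_N=c_N,$$
and
\begin{equation}\label{defF}
F=\sum_{j=0}^N\eta^{N-j}a_j\,G^j,\qquad 0<\eta\ll\delta\ll1.
\end{equation}
The weight of $a_j$ is at most $(N-j)\rho$, so the weight of $F$ is at most $N\rho$.

With $Y=G/\eta$, the equation $F=0$ reads $\sum a_jY^j=0$. We therefore study the curve
$$\Gamma_\delta=\Big\{(z,Y)\in\R G\times\R\ :\ \sum_{j=0}^Na_j(z)Y^j=0\Big\},$$
first for $\delta=0$ and then for small $\delta>0$. Since $\mathcal O\times\R$ is a plane, the ovals lying over $\mathcal O$ have a sign.

\begin{lemma}\label{gamma0}
If $\theta$ is small enough, depending only on $G$, $\sigma$ and $N$, then $\Gamma_0$ is nonsingular. Over each oval of $\R G$, it consists of $N$ disjoint graphs. Over $\mathcal O$, it has $(N-1)(\rho-1)$ ovals, of which $(\frac N2-1)(\frac\rho2-1)$ are positive, and $2N$ ends, which are joined as in (\ref{pairing}).
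\end{lemma}
\demo Here $a_j=c_j\Lambda_j$ for $j<N$. Fix small neighborhoods of the zeros of $\Lambda_0\Lambda_1$ on $\R G$. Outside them, the functions $\Lambda_0/\Lambda_1$, $\Lambda_1/\Lambda_0$ and $1/\Lambda_1$ are bounded, so $\sum a_jY^j$ is $O(\theta)$-separated. There, $\Gamma_0$ consists of $N$ disjoint graphs $Y\approx-a_{j-1}/a_j$, which we call the strands $1,\ldots,N$. On both ends of $\mathcal O$, all strands have $Y>0$.

Let $0<j<N$, and consider the neighborhood of a zero of $\Lambda_j$. There $a_{j-1}a_{j+1}>0$. This is clear for $j<N-1$, and for $j=N-1$ it holds because $\Lambda_0>0$ at the zeros of $\Lambda_1$. In the range of values of $Y$ occupied by the strands $j$ and $j+1$, the equation takes the form
$$-a_j=(1+O(\theta))\,a_{j-1}Y^{-1}+(1+O(\theta))\,a_{j+1}Y.$$
The error terms are small together with their derivatives with respect to $z$ and $\log|Y|$. Since $a_j$ has a simple zero, the local model is the hyperbola $z=Y+Y^{-1}$. In other words, the strands $j$ and $j+1$ join and turn back on each side of the zero.

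At a zero of $\Lambda_1$, this accounts for all the strands. At a zero of $\Lambda_0$, it accounts for all except the strands $1$ and $N$, which continue as graphs, the first one crossing $Y=0$.

For each $j$ with $0<j<N$, we thus get $\rho-1$ ovals, between consecutive zeros of $\Lambda_j$. Inside such an oval, the equation has the sign of $a_jY^j$, which is opposite to the sign of $a_{j-1}Y^{j-1}$. For $j$ odd, this sign is negative. For $j$ even, it is the sign of $\Lambda_0$, which is positive for $\frac\rho2-1$ of the ovals.

The left ends are joined in pairs at the first zero of $\Lambda_1$. The right ends $2,\ldots,N-1$ are joined in pairs at the last zero of $\Lambda_0$. Between the last zero of $\Lambda_1$ and the first zero of $\Lambda_0$, the $N$ strands form a single zigzag, which joins the right ends $1$ and $N$. This is the pairing (\ref{pairing}).\findemo

The next lemma shows that the terms in $\delta$ make a copy of $\{f=0\}$ appear far out on the two ends of $\mathcal O$.

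\begin{lemma}\label{gammadelta}
For small $\delta>0$, the curve $\Gamma_\delta$ is nonsingular, and consists of $N$ disjoint graphs over each oval of $\R G$. It has $2N$ ends, joined as in (\ref{pairing}), and on each side $Y/\xi^\rho$ has $N$ distinct finite limits along them. Over $\mathcal O$, it has the ovals of the chart of $f$, with their signs, and $(N-1)\rho-1$ further ovals, of which $(\frac N2-1)\frac\rho2$ are positive.
\end{lemma}
\demo On the ends of $\mathcal O$, put $X=\delta\xi$. After division by $\xi^\rho$, the equation of $\Gamma_\delta$ becomes
\begin{equation}\label{ends}
\sum_{i,j}c_{ij}\,U_{ij}(1/\xi)\,X^iY^j+c_N\,\xi^{-\rho}\,Y^N=0,
\end{equation}
where the $U_{ij}$ are convergent series with $U_{ij}(0)=1$. Fix a large $\xi_0$ and a small $X_0>0$, both independent of $\delta$. We cut $\R G$ into three parts.

The first part is the complement of the two ends $|\xi|>\xi_0$. It is compact, so over it $\Gamma_\delta$ is a small deformation of $\Gamma_0$.

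The second part is given by $\xi_0\le|\xi|\le X_0/\delta$. There (\ref{ends}) has $N-1$ simple real roots close to those of $f(0,Y)$, and one large positive root. So $\Gamma_\delta$ consists of $N$ disjoint graphs.

The third part is given by $|X|\ge X_0$. There we use the coordinates $V=1/X$ and $Z=Y/X^\rho\in\R P^1$, and (\ref{ends}) becomes
$$\sum_{i,j}c_{ij}\,U_{ij}(\delta V)\,V^{\ell_j-i}Z^j+c_N\,\delta^\rho Z^N=0.$$
This equation of degree $N$ in $Z$ is analytic in $(\delta,V)$, for $|V|\le1/X_0$ and $\delta$ near $0$. For $\delta=0$, it defines the disjoint union of the closure of $\{f=0\}$ and of the section $Z=\infty$. This union is nonsingular, and it is transversal to the lines $V=0$ and $V=\pm1/X_0$. So for small $\delta>0$, this part of $\Gamma_\delta$ is a small deformation of $\{f=0,\ |X|\ge X_0\}$, together with one more graph above it, which continues the strand $N$. The assertion on the limits of $Y/\xi^\rho$ follows as well.

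Thus, over $\mathcal O$, the curve $\Gamma_\delta$ is obtained by adding a top strand to $\{f=0\}\subset\R^2$, cutting along $X=0$, and inserting $\Gamma_0$ into the cut. The arcs of the chart of $f$ are those of the Harnack chart of $\Delta_\rho$. Number their endpoints $1,\ldots,N-1$ by increasing $Y$, on the vertical side and on the hypotenuse. The arcs are of three kinds.
\begin{itemize}
\item For $0<j<N-1$, the arcs $\gamma_{(0,j)}$ and $\gamma_{(\ell_j,j)}$ join the endpoints $j$ and $j+1$ of their side. They lie in $X>0$ for $j$ even, and in $X<0$ for $j$ odd.
\item The arcs around the points of the horizontal side form one path in $X>0$. It joins the two endpoints numbered $1$.
\item The arc $\gamma_{(0,N-1)}$ lies in $X<0$. It joins the two endpoints numbered $N-1$.
\end{itemize}
The arcs $\gamma_{(\ell_j,j)}$ give all the pairs of (\ref{pairing}), except the left pair $(N-1,N)$ and the right pair $(N,1)$. By Lemma \ref{gamma0}, these two pairs are joined through $\Gamma_0$.

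Each arc $\gamma_{(0,j)}$ with $0<j<N-1$ closes up with an arc of $\Gamma_0$ into an oval. The sign of this oval is that of $f(0,Y)$ between its roots $j$ and $j+1$, namely $(-1)^j$. Adding these $N-2$ ovals to those of Lemma \ref{gamma0} gives the stated numbers.\findemo

\noindent\textit{Proof of Proposition \ref{transfer}. }Fix $\theta$ and $\delta$ as in the two lemmas, and let $\eta$ tend to $0$ in (\ref{defF}). Compactify $\R^2$ into a closed disc as follows. Near infinity, write $(x,y)=(\lambda^{1-m}x',\lambda^{-m}y')$ with $(x',y')$ on the unit circle, and add the circle $\lambda=0$. Extend $\lambda$ to a smooth positive function on $\R^2$.

The functions $\lambda^\rho G$ and $\lambda^{(N-j)\rho}a_j$ extend smoothly to the disc, and $0$ is a regular value of $\lambda^\rho G$ both on the disc and on its boundary. Since $a_N$ is a non-zero constant, $F=0$ implies $\lambda^\rho G=O(\eta)$. So the curve $\{F=0\}$ lies in a tubular neighborhood of the closure of $\R G$.

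Use $\lambda^\rho G/\eta$ as normal coordinate in this neighborhood. On bounded ranges of this coordinate, $\eta^{-N}\lambda^{N\rho}F$ converges in the $C^1$ topology to the equation of $\Gamma_\delta$, written in the coordinate $\lambda^\rho Y$. By Lemma \ref{gammadelta}, the limit curve is nonsingular and transversal to the boundary. Hence, for small $\eta$, the curve $\{F=0\}$ is a copy of $\Gamma_\delta$, with the same signs. In particular, its ends are joined as in (\ref{pairing}).

The polynomial $F$ is close to $c_NG^N$, so its Newton polygon is $N\Theta$. Its truncation to the hypotenuse is a binary form of degree $N$ in $x^m$ and $y^{m-1}$, close to $c_N(x^m-y^{m-1})^N$. This form therefore has the Harnack signs. It has $N$ distinct real roots, given by the right ends. So the hypotenuse is a Harnack side. A small perturbation makes $F$ nondegenerate.

It remains to count the ovals. Each oval of $\R G$ gives $N$ concentric ovals with alternating signs. By Lemma \ref{gammadelta}, the curve $\{F=0\}$ thus has
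\begin{equation}\label{count}
(N-1)\rho-1+Ng\ \textrm{ ovals},\qquad\textrm{of which }\ \Big(\frac N2-1\Big)\frac\rho2+\frac{Ng}{2}\ \textrm{ are positive},
\end{equation}
in addition to those of the chart of $f$. On the other hand, the numbers of interior lattice points of the two triangles are as follows:
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
&\textrm{all points}&\textrm{even points}\\ \hline
N\Theta&\frac12N^2\rho-Nm+1&\frac18N^2\rho-\frac12Nm+1\\
\Delta_\rho&\frac12(N-1)(N-2)\rho-(N-2)&\frac12(\frac N2-1)^2\rho-(\frac N2-1)
\end{array}$$
Since $2g=\rho-2m+2$, the differences between the two rows are exactly the two numbers in (\ref{count}). So $\{F=0\}$ compares with $\mathcal H$ as the chart of $f$ compares with the Harnack chart of $\Delta_\rho$: it has $r$ ovals fewer, and $e$ more negative ovals.\findemo

\section{Applications to real algebraic surfaces}\label{surfaces}
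Betti numbers are taken with $\mathbb Z/2\mathbb Z$ coefficients. A real surface is an \textit{$(M-r)$-surface} if the total Betti number of its real part is that of its complex part minus $2r$. For double planes branched along a curve of degree $2k$, the largest possible values of $\beta_0$ and $\beta_1$ of the real part are equivalent to $\frac74k^2$ and $\frac72k^2$ (see \cite{Bih,Bru}). Both constants can be approached by surfaces which stay at a bounded distance from maximality.

\begin{cor}
Fix an even integer $r\ge2$. For all large $k$, among the real double planes branched along a nonsingular curve of degree $2k$, there are an $(M-r)$-surface $S_+$ and an $(M-r-1)$-surface $S_-$ such that
$$\beta_1(\R S_+)\ge\left(\frac72-\frac{3}{2(r+3)}\right)k^2-O(k),\qquad
\beta_0(\R S_-)\ge\left(\frac74-\frac{3}{4(r+3)}\right)k^2-O(k).$$
\end{cor}
\demo Let $\Phi$ be the equation of the curve of defect $r$ used to prove (\ref{fixed}). It is positive on the non-orientable component of the complement of the curve. Let $S_\pm$ be the surface $w^2=\pm\Phi$. Its complex part has total Betti number $2M+2$.

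The real part of $S_+$ has $n+1$ components and Euler characteristic $2(1-p+n)$. So it has $\beta_1=2p$, and total Betti number $2(p+n)+2$. The real part of $S_-$ has $p$ components and Euler characteristic $2(p-n)$, hence total Betti number $2(p+n)$. The corollary follows, since $p+n=M-r$.\findemo

\end{document}
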